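\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Tullock Contests with Many Prizes:\\ A Threshold for Uniqueness and Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Tullock contests in which several prizes are awarded by successive lotteries and every player has her own valuation of every rank. Equilibrium is known to exist, but uniqueness has been established only under restrictions on how the players differ. We show that if the Tullock exponent $r$ is at most $1/2$, the equilibrium is unique for any number of players, any valuations and any finite information structure, and that it can be approximated in polynomial time. The bound is exact. For every $r\in(1/2,1]$, multiple equilibria occur both in complete-information contests with several prizes and in two-player, single-prize contests with interdependent values. Finally, for every rational $r$ in this range, computing an approximate equilibrium of a complete-information contest is PPAD-hard.
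\end{abstract}

\section{Introduction}

In the nested contest of \citet{CR96,CR98}, a Tullock lottery selects the winner of the first prize, a second lottery among the remaining players selects the winner of the second, and so on. We consider this contest when players may disagree about what each rank is worth, and we ask three questions. First, which contest technologies guarantee a unique equilibrium, whatever the valuations? Second, what causes multiplicity when the guarantee fails? Third, when can an equilibrium be computed?\footnote{The model is used for promotions, admissions, research competitions and sports; see \citet{Sisak}. Valuations differ across players when prizes are paid in kind. They also differ when prizes are paid in money, effort costs are separable, and players have different attitudes to risk.}

With one prize and complete information the answers are classical. Suppose effort $e$ buys $e^r$ lottery tickets, where $r\le1$. A player then cares only about the total number of tickets held by her rivals. The equilibrium is unique, and it is found by solving one equation in one unknown. With several prizes there is no such aggregate. A player who wants to come first watches the strongest rivals, while a player who wants to avoid coming last also watches the weakest.

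Our first result is that the equilibrium is nevertheless unique when $r\le1/2$. This includes, after a change of variables, the ordinary lottery with quadratic costs. The result allows any number of players and any finite information structure, with correlated types and interdependent values.

Our second result is that $1/2$ cannot be improved. Consider a weak player who aims at a rank usually held by a much stronger rival. When the rival raises her effort by one percent, the weak player lowers hers by $r/(1-r)$ percent. For $r>1/2$, a disturbance therefore grows as it passes down a chain of ever weaker players. If the strongest player is anxious about coming last, the disturbance returns to the top and can sustain itself. Three players suffice when $r>1/\sqrt2$. A similar chain can be formed from the types of two players who compete for a single prize.

The same threshold governs computation. For $r\le1/2$, the best-response map is a contraction in a suitable metric, and this gives a polynomial-time algorithm. For $r>1/2$, chains of players can serve as the amplifiers of a circuit, and finding an approximate equilibrium is PPAD-hard. This holds in particular for the nested lottery with linear costs and complete information, in which the only data are the valuations.

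Uniqueness in the single-prize contest of \citet{Tullock} is due to \citet{SO}; see also \citet{CH05}. The closest work to ours is that of Fu, Wu and Zhu. \citet{FWZ22} prove existence in the multi-prize contest with heterogeneous players. \citet{FWZ23} prove uniqueness for identical players and under restrictions on heterogeneity, notably when players are of two types. We show that uniqueness fails in general, and we identify exactly the exponents for which no restriction is needed. For single-prize contests with incomplete information, \citet{Einy} prove existence, and \citet{Ew14} and \citet{EQ} prove uniqueness for private or multiplicatively separable valuations. We show that the assumption on valuations can be dropped if and only if $r\le1/2$.\footnote{Other known sources of multiplicity are risk aversion with non-separable utility \citep{CH12} and payoffs that depend directly on a rival's effort \citep{CS}. Neither is present here.} On computation, \citet{He} show that deciding the existence of a pure equilibrium in a single-prize contest is NP-complete when many players have exponents in $(1,2]$. Our hardness result concerns concave payoffs.

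Section~\ref{sec:model} sets out the model. Section~\ref{sec:unique} proves uniqueness and Section~\ref{sec:multiple} constructs multiple equilibria. Section~\ref{sec:compute} deals with computation. The longer proofs are in the Appendix.

\section{Model}\label{sec:model}

There are $n\ge2$ players and a finite set of states $\Omega$ with a common prior of full support. Each player has a partition of $\Omega$, whose cells are her \emph{types}. Information is \emph{complete} if there is one state. In state $\omega$, player $i$ values rank $k$ at $V_i^k(\omega)$. The \emph{steps}
\[
d_i^k(\omega)=V_i^k(\omega)-V_i^{k+1}(\omega),\qquad k=1,\dots,n-1,
\]
are nonnegative, and every type has a positive step in at least one of its states.

Knowing her type, each player chooses an effort $e\ge0$. Her payoff is the value of her rank minus $e$. Her \emph{effective effort} is $x=e^r$, where $r\in(0,1]$. We treat $x$ as the choice variable, so that its cost is $x^\kappa$ with $\kappa=1/r$.\footnote{Player-specific unit costs and multiplicative biases can be absorbed into the valuations.} Ranks are filled from the top. At each stage one of the remaining players is drawn with probability proportional to effective effort, or uniformly if all remaining efforts are zero. An \emph{equilibrium} is a Bayesian Nash equilibrium, possibly in mixed strategies.

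We use the familiar description of this ranking as a race \citep{BH,FL}. Let $E_1,\dots,E_n$ be independent standard exponential variables, and let player $j$ finish at time $E_j/x_j$. Let $S_i^k\in(0,\infty]$ be the $k$-th earliest finishing time among the rivals of $i$. If $x_i>0$, the probability that $i$ misses the top $k$ ranks is
\[
Q_i^k(x)=\E\,e^{-x_iS_i^k}.
\]
The return to a proportional increase in her effective effort is
\begin{equation}\label{eq:H}
H_i^k(x)=-x_i\frac{\partial Q_i^k}{\partial x_i}=\E\,\varphi(x_iS_i^k),\qquad\varphi(z)=ze^{-z}.
\end{equation}
A pure profile $x=(x_a)$ assigns an effective effort to every type $a$. For a type $a$ of player $i$, put
\[
H_a(x)=\E\Big[\sum_kd_i^k(\omega)H_i^k\,\Big|\,a\Big],
\]
where $H_i^k$ is evaluated at the efforts of the types present in state $\omega$.

\section{Equilibrium with heterogeneous valuations}\label{sec:unique}

This section shows that the equilibrium is unique when $r\le1/2$. We start with an example which shows that some condition is needed.

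\begin{example}\label{ex}
Three players and two prizes
\end{example}

Let $r=1$ and let information be complete. Write $X=x_1+x_2+x_3$. The marginal probabilities of reaching the first rank and the top two ranks are
\[
M_i^1=\frac{X-x_i}{X^2},\qquad M_i^2=\sum_{j\ne i}\frac{x_j}{(x_i+x_j)^2}-\frac{X-x_i}{X^2}.
\]
The table gives their values at two profiles, multiplied by $10^6$ and rounded.
\[
\begin{array}{c|cc|cc|cc}
 &M_1^1&M_1^2&M_2^1&M_2^2&M_3^1&M_3^2\\\hline
(100,20,1)&1434.3&52.6&6898.4&2313.6&8196.2&46958.3\\
(115,15,2)&975.7&58.0&6714.9&7010.3&7461.0&52843.0
\end{array}
\]
For each player, $M_i^1$ falls and $M_i^2$ rises from the first profile to the second. Hence there are positive steps with $d_i^1M_i^1+d_i^2M_i^2=1$ at both profiles. By Lemma~\ref{lem:foc} below, both profiles are then equilibria. The valuations are approximately $(14550,14380,0)$, $(148.7,5.6,0)$ and $(80.0,8.9,0)$. Player~1 mainly wants to avoid the last rank, while the others mainly want the first. \hfill$\Box$

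\medskip
We turn to the general case. Payoffs are concave in own effort, as shown by \citet{FWZ22}, and so first-order conditions characterize equilibrium. The Appendix proves the version that we need.

\begin{lemma}\label{lem:foc}
Payoffs are concave in own effective effort. Every equilibrium is pure, and if $r<1$ all its efforts are positive. A positive profile $x$ is an equilibrium if and only if
\begin{equation}\label{eq:foc}
H_a(x)=\kappa x_a^\kappa\qquad\text{for every type }a.
\end{equation}
\end{lemma}

\begin{theorem}\label{th:unique}
If $r\le1/2$, every contest has exactly one equilibrium.
\end{theorem}

\begin{proof}
Existence follows from Lemma~\ref{lem:contract} in the Appendix. Suppose that $x$ and $x'$ are distinct equilibria. Both are pure and positive. Let $t>1$ be the largest of the ratios $x'_a/x_a$ and $x_a/x'_a$. Exchanging the profiles if necessary, choose a type $a$, of player $i$, with $x'_a=tx_a$.

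Run both races with the same variables $E_j$. In every state, each rival's finishing time is multiplied by a factor in $[1/t,t]$ when we pass from $x$ to $x'$. The same is then true of $S_i^k$. So the argument of $\varphi$ in \eqref{eq:H} is multiplied by a factor $c\in[1,t^2]$. For such $c$ and any $z>0$,
\[
\varphi(cz)=c\,e^{-(c-1)z}\varphi(z)<t^2\varphi(z).
\]
Hence $H_a(x')<t^2H_a(x)$. But \eqref{eq:foc} gives $H_a(x')=t^\kappa H_a(x)$, and $\kappa\ge2$.
\end{proof}

Looking at the player who moves most is the idea behind dominant-diagonal conditions \citep{GM}. Here it works without any bound on heterogeneity, because the elasticity of $\varphi$ is below one. The only property of costs used in the comparison is that $xC'(x)$ grows at least quadratically. Uniqueness therefore also holds for type-specific costs $C_a$ such that $C_a'(x)/x$ is positive and nondecreasing.

\section{Multiple equilibria}\label{sec:multiple}

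The proof of Theorem~\ref{th:unique} bounds each player's response by its worst case. We now show that a single contest can come close to the worst case for almost all of its players at once.

\begin{theorem}\label{th:multiple}
Let $r\in(1/2,1]$.
\begin{enumerate}
\item[(i)] There is a complete-information contest with at least two equilibria. If $r>1/\sqrt2$, three players suffice.
\item[(ii)] There is a contest with two players, one prize and finitely many types that has at least two equilibria.
\end{enumerate}
\end{theorem}

The construction places the players on widely separated scales. The returns $H_i^k$ are then close to monomials. For $\delta>0$ define
\begin{equation}\label{eq:mono}
\begin{aligned}
N_i^k&=\delta^{i-k},& h_i^k(y)&=y_i/y_k&&\text{if }k<i,\\
N_i^k&=q\,q!\,\delta^{q(q+1)/2},\quad& h_i^k(y)&=y_{i+1}\cdots y_{i+q}/y_i^q\quad&&\text{if }k=i+q-1,\ q\ge1.
\end{aligned}
\end{equation}
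In the first case, player $i$ must overtake player $k$. In the second, she misses the top $k$ ranks when the next $q$ players all overtake her.

\begin{lemma}\label{lem:scales}
Let $B\ge2$ and $\delta\le1/2$. Suppose that $x_j=\delta^jy_j$ with $y_j\in[1/B,B]$ for $j\le m$, and that any further players have total effective effort at most $\delta^{m+1}$. Then, for $i\le m$ and $k\le m-1$,
\[
\big|H_i^k(x)/N_i^k-h_i^k(y)\big|\le(mB)^{Cm}\delta,
\]
where $C$ is an absolute constant.
\end{lemma}

The lemma is proved in the Appendix.

\begin{proof}[Proof of Theorem~\ref{th:multiple}]
We choose the two profiles first and the valuations afterwards. Let $x$ be positive and let $x'_a=e^{u_a}x_a$. For a type $a$ of player $i$, one of its states, and a rank $k$, define the \emph{excess} as
\[
\log\frac{H_i^k(x')}{H_i^k(x)}-\kappa u_a .
\]
Suppose that each type has one state--rank pair with positive excess and one with negative excess. Put positive steps on these two pairs only, in the proportion that makes $H_a(x')=e^{\kappa u_a}H_a(x)$. Scale the two steps so that \eqref{eq:foc} holds at $x$. It then holds at $x'$ too, so both profiles are equilibria. It remains to find excesses of both signs.

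Put $\lambda=\kappa-1\in[0,1)$ and fix $g>1$ with $\lambda g<1$.

(i) Let $n\ge3$ be odd, $x_i=\delta^i$ and $u_i=(-g)^{i-1}$. By Lemma~\ref{lem:scales}, as $\delta\to0$ the excess of player $i$ at rank $k$ tends to
\[
-\lambda u_i-u_k\quad(k<i),\qquad\qquad\sum_{l=i+1}^{i+q}u_l-(q+\kappa)u_i\quad(k=i+q-1).
\]
For $i\ge2$, the limit at $k=i-1$ is $-(1-\lambda g)u_{i-1}$, which has the sign of $u_i$. For $i\ge3$, the limit at $k=i-2$ has the opposite sign. For $i=2$, the limit at $k=2$ is $u_3-(1+\kappa)u_2$, whose sign is also opposite to that of $u_2$. For player~1, the limit at $k=1$ is negative, and the limit at $k=n-1$ is
\[
\frac{g(g^{n-1}-1)}{g+1}-(n+\lambda).
\]
This is positive for large $n$. Fix such an $n$ and then take $\delta$ small.

For $n=3$ the last condition reads $g^2-g>3+\lambda$. Some $g>1$ with $\lambda g<1$ satisfies it whenever $1-\lambda>\lambda^2(3+\lambda)$, that is, whenever $(\lambda+1)(\lambda^2+2\lambda-1)<0$. This is equivalent to $r>1/\sqrt2$.

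(ii) Let $m\ge4$ be even, and arrange types $1,\dots,m$ in a cycle. Odd types belong to one player and even types to the other. The states are the $m$ pairs of neighbouring types, and they are equally likely. Put
\[
x_a=\delta^a,\quad u_a=(-g)^{a-1}\quad(a<m),\qquad\qquad x_m=\delta^{3/2},\quad u_m=\kappa+2 .
\]
When $a$ meets $b$, the return \eqref{eq:H} is $x_ax_b/(x_a+x_b)^2$. As $\delta\to0$, the excess of $a$ therefore tends to $-\lambda u_a-u_b$ if $x_a<x_b$, and to $u_b-(1+\kappa)u_a$ if $x_a>x_b$.

For $2\le a\le m-1$, the limit against $a-1$ has the sign of $u_a$, and the limit against $a+1$ has the opposite sign. (For $a=m-1$ the latter is $-\lambda u_{m-1}-u_m<0$, while $u_{m-1}>0$.) For type~1, the limit is negative against type~2 and equals $1$ against type $m$. For type $m$, the limit is negative against type~1 and equals $g^{m-2}-(1+\kappa)(2+\kappa)$ against type $m-1$. This is positive for large $m$. Fix such an $m$ and take $\delta$ small.
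\end{proof}

\section{Computing equilibria}\label{sec:compute}

We fix a rational $r$. The input consists of the prior, the partitions, the valuations and a tolerance $\varepsilon>0$, with all numbers rational and written in binary. An \emph{$\varepsilon$-equilibrium} is a pure profile at which no type can gain more than $\varepsilon$ by deviating.\footnote{One always exists. Require every effort to be at least $\varepsilon$. Payoffs are then continuous and concave, and large efforts are dominated, so there is a pure equilibrium. A deviation below the bound saves at most $\varepsilon$ in cost and does not improve the rank.}

\begin{theorem}\label{th:easy}
If $r\le1/2$, the equilibrium efforts can be computed to within a factor $1+\varepsilon$ in time polynomial in the size of the contest and in $\log(1/\varepsilon)$. An $\varepsilon$-equilibrium can be computed within the same bound.
\end{theorem}

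The proof is in the Appendix. The delicate case is $r=1/2$, where the inequality behind Theorem~\ref{th:unique} can have exponentially little slack. It is nearly tight only for a player who is responding to a much stronger rival. We measure proportional changes with a weight that varies slowly with the level of effort. This turns such responses into strict contractions too.

\begin{theorem}\label{th:hard}
If $r\in(1/2,1]$, computing an $\varepsilon$-equilibrium of a complete-information contest is PPAD-hard.
\end{theorem}

As in \citet{DGP}, the proof makes players carry out arithmetic. Put $g=r+1/2$, which exceeds one exactly when $r>1/2$. A \emph{circuit} is a system of equations
\begin{equation}\label{eq:circuit}
s_i=\max\{0,\ell_i(s)\},\qquad i=1,\dots,m,
\end{equation}
with $m\ge3$ odd and with rational coefficients. Every odd index is an \emph{anchor}, for which $\ell_i=0$. Every even index is either a \emph{gate} or a \emph{reader}:
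\begin{align*}
\text{gate:}\quad&\ell_i(s)=b_i-\sum_{k<i}a_{ik}s_k,&&a_{ik}\ge0,\quad\sum_ka_{ik}\le g,\\
\text{reader:}\quad&\ell_i(s)=b_i+\gamma\sum_{l=i+1}^{i+q_i}s_l,&&2\le q_i\le m-i,\quad0<\gamma\le\frac1{12m}.
\end{align*}
In both cases $|b_i|\le1$. A \emph{$\tau$-solution} is a vector $s\ge0$ that satisfies each equation to within $\tau$.

Gates and readers correspond to the two kinds of monomial in \eqref{eq:mono}. Gates resemble best responses in public goods games on directed networks \citep{PP}. The difficulty here is that a gate can look only at stronger players. All feedback must pass through readers, and a reader sees only a small multiple of the sum over a whole interval of weaker players.

\begin{lemma}\label{lem:circuit}
Finding a $\tau$-solution of a circuit is PPAD-hard, even if $1/\tau$ is bounded by a polynomial in $m$.
\end{lemma}

\begin{lemma}\label{lem:embed}
Given a circuit and $\tau\in(0,1)$, one can construct a complete-information contest and a tolerance $\varepsilon$ such that every $\varepsilon$-equilibrium yields a $\tau$-solution. The construction and the decoding take time polynomial in their inputs and in $1/\tau$.
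\end{lemma}

Theorem~\ref{th:hard} follows from these two lemmas, which are proved in the Appendix. For the first, we pair every signal with its complement, so that the unwanted terms in a reader's sum add up to a constant. For the second, we add a crowd of identical weak players. The fear of falling behind the crowd puts a sharp floor under every other player's effort, and this floor supplies the maximum in \eqref{eq:circuit}.

\section{Concluding Remarks}

In the nested Tullock contest with $r\le1$, uniqueness holds for all valuations if and only if $r\le1/2$. The same condition is necessary and sufficient for single-prize contests on arbitrary finite information structures. With many prizes, it also separates polynomial-time computation from PPAD-hardness.

Two questions are not settled here. Our complete-information constructions use valuations that are not proportional across players, so they do not decide uniqueness for a common prize vector and $r>1/2$. The hardness proof uses valuations of exponentially different sizes and an exponentially small tolerance, so it does not decide the complexity when all numbers are polynomially bounded.

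\begin{thebibliography}{99}

\bibitem[Baye and Hoppe(2003)]{BH} M.~Baye and H.~Hoppe. The strategic equivalence of rent-seeking, innovation, and patent-race games. \emph{Games and Economic Behavior} 44, 2003.

\bibitem[Chowdhury and Sheremeta(2011)]{CS} S.~Chowdhury and R.~Sheremeta. Multiple equilibria in Tullock contests. \emph{Economics Letters} 112, 2011.

\bibitem[Clark and Riis(1996)]{CR96} D.~Clark and C.~Riis. A multi-winner nested rent-seeking contest. \emph{Public Choice} 87, 1996.

\bibitem[Clark and Riis(1998)]{CR98} D.~Clark and C.~Riis. Influence and the discretionary allocation of several prizes. \emph{European Journal of Political Economy} 14, 1998.

\bibitem[Cornes and Hartley(2005)]{CH05} R.~Cornes and R.~Hartley. Asymmetric contests with general technologies. \emph{Economic Theory} 26, 2005.

\bibitem[Cornes and Hartley(2012)]{CH12} R.~Cornes and R.~Hartley. Risk aversion in symmetric and asymmetric contests. \emph{Economic Theory} 51, 2012.

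\bibitem[Daskalakis et al.(2009)]{DGP} C.~Daskalakis, P.~Goldberg and C.~Papadimitriou. The complexity of computing a Nash equilibrium. \emph{SIAM Journal on Computing} 39, 2009.

\bibitem[Einy et al.(2015)]{Einy} E.~Einy, O.~Haimanko, D.~Moreno, A.~Sela and B.~Shitovitz. Equilibrium existence in Tullock contests with incomplete information. \emph{Journal of Mathematical Economics} 61, 2015.

\bibitem[Ewerhart(2014)]{Ew14} C.~Ewerhart. Unique equilibrium in rent-seeking contests with a continuum of types. \emph{Economics Letters} 125, 2014.

\bibitem[Ewerhart and Quartieri(2020)]{EQ} C.~Ewerhart and F.~Quartieri. Unique equilibrium in contests with incomplete information. \emph{Economic Theory} 70, 2020.

\bibitem[Fu and Lu(2012)]{FL} Q.~Fu and J.~Lu. Micro foundations of multi-prize lottery contests: a perspective of noisy performance ranking. \emph{Social Choice and Welfare} 38, 2012.

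\bibitem[Fu et al.(2022)]{FWZ22} Q.~Fu, Z.~Wu and Y.~Zhu. On equilibrium existence in generalized multi-prize nested lottery contests. \emph{Journal of Economic Theory} 200, 2022.

\bibitem[Fu et al.(2023)]{FWZ23} Q.~Fu, Z.~Wu and Y.~Zhu. On equilibrium uniqueness in generalized multi-prize nested lottery contests. \emph{Games and Economic Behavior} 139, 2023.

\bibitem[Gabay and Moulin(1980)]{GM} D.~Gabay and H.~Moulin. On the uniqueness and stability of Nash-equilibria in noncooperative games. In \emph{Applied Stochastic Control in Econometrics and Management Science}. North-Holland, 1980.

\bibitem[He et al.(2024)]{He} Y.~He, F.~Yao, Y.~Yu, X.~Qiu, M.~Li and H.~Xu. The complexity of Tullock contests. arXiv preprint, 2024.

\bibitem[Papadimitriou and Peng(2023)]{PP} C.~Papadimitriou and B.~Peng. Public goods games in directed networks. \emph{Games and Economic Behavior} 139, 2023.

\bibitem[Rubinstein(2018)]{Rub} A.~Rubinstein. Inapproximability of Nash equilibrium. \emph{SIAM Journal on Computing} 47, 2018.

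\bibitem[Sisak(2009)]{Sisak} D.~Sisak. Multiple-prize contests: the optimal allocation of prizes. \emph{Journal of Economic Surveys} 23, 2009.

\bibitem[Szidarovszky and Okuguchi(1997)]{SO} F.~Szidarovszky and K.~Okuguchi. On the existence and uniqueness of pure Nash equilibrium in rent-seeking games. \emph{Games and Economic Behavior} 18, 1997.

\bibitem[Tullock(1980)]{Tullock} G.~Tullock. Efficient rent seeking. In \emph{Toward a Theory of the Rent-Seeking Society}. Texas A\&M University Press, 1980.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Best responses and separated scales}

\begin{proof}[Proof of Lemma~\ref{lem:foc}]
Fix possibly mixed strategies of the rivals of a type $a$ of player $i$. At $x_a>0$ its expected prize is
\[
\E\Big[V_i^1-\sum_kd_i^ke^{-x_aS_i^k}\,\Big|\,a\Big],
\]
which is concave. At $x_a=0$ the type is ranked behind every active rival, so its expected prize is at most the limit of this expression. The payoff is therefore concave on $[0,\infty)$.

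Suppose that $S_i^k=\infty$ almost surely for every state of $a$ and every rank with $d_i^k>0$. Then any positive effort secures $V_i^1$, so no positive effort is optimal. In a state with a positive step, some rival is almost surely inactive, and zero effort gives the last rank with positive probability. So zero is not optimal either. This case cannot arise in equilibrium.

In the remaining case the expected prize is strictly concave, and its derivative has a positive, possibly infinite, limit at zero. There is then at most one best response. It is positive if $r<1$, because marginal cost vanishes at zero. Finally, \eqref{eq:foc} is the first-order condition multiplied by $x_a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
For an ordered list $(j_1,\dots,j_k)$ of distinct rivals of $i$, let $X_l$ be the total effective effort of all players other than $j_1,\dots,j_{l-1}$. Then $Q_i^k$ is the sum over lists of $\prod_lx_{j_l}/X_l$. Each $X_l$ contains $x_i$, so
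\begin{equation}\label{eq:lists}
H_i^k=\sum_{(j_1,\dots,j_k)}\ \sum_{t=1}^k\ \frac{x_i}{X_t}\prod_{l=1}^k\frac{x_{j_l}}{X_l}.
\end{equation}
Give every player beyond $m$ the index $m+1$, and group the terms by $t$ and by their sequence of indices. There are at most $m(m+1)^m$ groups. Let $\mu_l$ be the smallest index of a player counted in $X_l$. Then $\mu_l\le\min\{l,i\}$ and $x_{\mu_l}\le X_l\le(1+2B^2\delta)x_{\mu_l}$. Hence a group sums to at most $B^{2m}\delta^{e}$, where
\[
e=(i-\mu_t)+\sum_{l=1}^k(j_l-\mu_l).
\]
The integer $e$ is minimal exactly when three conditions hold: the list consists of the $k$ rivals with the smallest indices, $\mu_l=\min\{l,i\}$ for all $l$, and $t\ge\min\{k,i\}$.

If $k<i$, this leaves the single term with list $(1,\dots,k)$ and $t=k$. If $k=i+q-1$, it leaves $q\,q!$ terms: the list is $(1,\dots,i-1)$ followed by any ordering of $i+1,\dots,i+q$, and $i\le t\le k$. Replacing each $X_l$ by $x_{\mu_l}$ in these terms gives exactly $N_i^kh_i^k(y)$, with relative error at most $2mB^2\delta$. Every other group carries at least one more factor $\delta$.
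\end{proof}

\subsection{Contraction and the algorithm}

In this subsection $\kappa\ge2$. Let $\bar x\ge1$ be an upper bound on all differences $V_i^1(\omega)-V_i^n(\omega)$, and let $d>0$ be the least value of $\E[V_i^1-V_i^n\mid a]$ over types. Put
\[
\underline x=\frac d{\kappa n^2\bar x},\qquad\Lambda=\log(\bar x/\underline x),\qquad w(x)=4n\big(1+(n+1)\Lambda\big)+\log(\bar x/x).
\]
Let $\mathcal X$ be the set of profiles with all entries in $[\underline x,\bar x]$, with the complete metric
\[
\max_a\big|\log w(x_a)-\log w(x'_a)\big|.
\]

\begin{lemma}\label{lem:contract}
The best-response map sends $\mathcal X$ into itself and is a contraction with modulus at most $1-1/((n+1)w(\underline x))$. In particular, an equilibrium exists.
\end{lemma}

\begin{proof}
\emph{Invariance.} A best response to a positive profile satisfies $\kappa x_a^\kappa=H_a\le\bar x$, so it is at most $\bar x$. Let $E_{(k)}$ be the $k$-th smallest of the $n-1$ variables $E_j$ of the rivals. From $\E e^{-sE_{(k)}}=\prod_{j=n-k}^{n-1}j/(j+s)$ we obtain
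\begin{equation}\label{eq:sym}
\E\varphi(E_{(k)})=\frac{n-k}n\sum_{j=n-k+1}^n\frac1j\ge\frac1{n^2}.
\end{equation}
On $\mathcal X$ we have $E_{(k)}/\bar x\le S_i^k\le E_{(k)}/\underline x$. At own effort $\underline x$ this gives $H_a\ge d\underline x/(n^2\bar x)=\kappa\underline x^2\ge\kappa\underline x^\kappa$. So the best response is at least $\underline x$.

\emph{Derivative.} Fix a type $a$ of player $i$. Let $Z=x_aS_i^k$, and let $J$ be the type of the $k$-th rival to finish. Let $\E^*$ denote expectation over the state, the rank $k$ and the race, conditional on $a$, after reweighting by $d_i^k\varphi(Z)$. If log efforts move in the direction $u$, then $\log Z$ moves at rate $u_a-u_J$ almost surely. Since $z\varphi'(z)=(1-z)\varphi(z)$ is bounded, dominated convergence shows that $\log H_a$ moves at rate
\begin{equation}\label{eq:deriv}
\E^*[(1-Z)(u_a-u_J)].
\end{equation}
By \eqref{eq:foc} and the implicit function theorem, the log best response moves at the rate $u_a$ given by
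\begin{equation}\label{eq:br}
(\kappa-1+\E^*Z)\,u_a=\E^*[(Z-1)u_J].
\end{equation}

\emph{The key estimate.} We claim that at every point of $\mathcal X$,
\begin{equation}\label{eq:drift}
\E^*Z\le n,\qquad\E^*\big[|Z-1|\,w(x_J)\big]\le(1+\E^*Z)\,w(x_a)-1.
\end{equation}
We prove both conditionally on the state, on $k$, and on the ordered list of the first $k-1$ rivals to finish. Let $R_l$ be the total effective effort of the rivals who remain after $l-1$ have finished. Before reweighting, $S_i^k$ is a sum of independent exponential variables with rates $R_1,\dots,R_k$. It is independent of $J$, and $J$ equals a remaining rival $j$ with probability $x_j/R_k$.

Reweighting preserves this independence and the law of $J$. It makes $Z$ the size-biased version of a sum of independent exponential variables with means $\pi_l=x_a/(x_a+R_l)\le1$. Therefore, conditionally,
\begin{gather*}
\E^*Z=\sum_l\pi_l+\frac{\sum_l\pi_l^2}{\sum_l\pi_l}\le k+1\le n,\\
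\E^*\min\{1,Z\}\ge\pi_k(1-e^{-1/\pi_k})\ge\frac{\pi_k}2,\qquad\E^*\log x_J\ge\log\frac{R_k}n .
\end{gather*}
The second bound holds because $Z$ stochastically dominates an exponential variable with mean $\pi_k$. The third holds because the entropy of $J$ is at most $\log n$. Now write
\[
(1+Z)w(x_a)-|Z-1|w(x_J)=2\min\{1,Z\}\,w(x_a)+|Z-1|\log\frac{x_J}{x_a}.
\]
If $R_k\ge3nx_a$, then $\E^*\log(x_J/x_a)\ge1$. By independence, the right side then has expectation at least $\E^*[\min\{1,Z\}+|Z-1|]\ge1$. If $R_k<3nx_a$, then $\pi_k\ge1/(4n)$, and the expectation is at least $w(x_a)/(4n)-(n+1)\Lambda\ge1$. This proves \eqref{eq:drift}.

\emph{Conclusion.} In the coordinates $\log w(x_b)$, a direction $u$ has sup norm $\max_b|u_b|/w(x_b)$. If this is at most one, then \eqref{eq:br}, \eqref{eq:drift} and $\kappa\ge2$ give, at the best response $x_a$,
\[
\frac{|u_a|}{w(x_a)}\le1-\frac1{(1+\E^*Z)w(x_a)}\le1-\frac1{(n+1)w(\underline x)}.
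\]
The set $\mathcal X$ is a box in these coordinates, so the mean value theorem gives the stated modulus. Banach's theorem gives a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:easy}]
The numbers $\Lambda$ and $w(\underline x)$ are polynomial in the size of the input. By Lemma~\ref{lem:contract}, polynomially many rounds of best responses, each computed to polynomially many bits, bring all log efforts within any prescribed distance $\Delta=2^{-\mathrm{poly}}$ of equilibrium. By \eqref{eq:deriv}, $\log H_a-\kappa\log x_a$ has slope at most $-1$ in $\log x_a$. So a best response can be found by bisection, provided that $\log H_a$ can be evaluated on $\mathcal X$.

By \eqref{eq:sym}, \eqref{eq:deriv} and \eqref{eq:drift}, we have $H_i^k\ge n^{-2}e^{-(n+1)\Lambda}$ on $\mathcal X$. It therefore suffices to compute, with exponentially small additive error,
\[
H_i^k=\int_0^\infty x_i(1-x_it)e^{-x_it}\Pr(S_i^k>t)\,dt.
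\]
Here $\Pr(S_i^k>t)$ is the sum of the coefficients of $z^0,\dots,z^{k-1}$ in $\prod_{j\ne i}\big(e^{-x_jt}+(1-e^{-x_jt})z\big)$. This is an entire function of $t$, of modulus at most $3^n$ when $\operatorname{Re}t\ge0$.

Truncate the integral to $[2^{-P},2^P]$, with $P$ polynomially large, and split this range into $2P$ intervals $[s,2s]$. On the disc with centre $3s/2$ and radius $s$, the integrand is analytic and bounded by $2^{\mathrm{poly}}$. By Cauchy's estimate, its Taylor series converges on $[s,2s]$ geometrically with ratio $1/2$. Polynomially many terms suffice. They are obtained by multiplying truncated power series, and they are integrated term by term.

Finally, moving all log efforts by at most $\Delta$ changes each $Q_i^k$ by at most $2\Delta\max\varphi\le\Delta$, and it changes costs on $\mathcal X$ by at most $\kappa\bar x^\kappa\Delta$. The first bound also holds after any deviation. A suitable $\Delta=2^{-\mathrm{poly}}$ therefore gives an $\varepsilon$-equilibrium.
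\end{proof}

\subsection{Hardness of circuits}

From now on $1\le\kappa<2$ and $g=r+1/2$. Constants in $O(\cdot)$ depend only on $r$, and $t^+=\max\{0,t\}$.

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
\citet{Rub} proves that, for some constant $\varepsilon_0>0$, it is PPAD-hard to find an $\varepsilon_0$-well-supported equilibrium of a polymatrix game with two actions per player and payoffs in $[0,1]$. Let $f_a$ be the payoff difference between the two actions of player $a$. The following problem is then PPAD-hard. Given rational affine functions $f_1,\dots,f_N:[0,1]^N\to[-1,1]$, find $z\in[0,1]^N$ such that $z_a=1$ whenever $f_a(z)>\varepsilon_0$, and $z_a=0$ whenever $f_a(z)<-\varepsilon_0$.

The linear coefficients of each $f_a$ have absolute sum at most $2$. Put $\Psi_a(z)=\min\{1,(z_a+f_a(z))^+\}$. If $\|z-\Psi(z)\|_\infty\le\varepsilon_0/3$, then $\Psi(z)$ solves the problem. Indeed, $f_a(\Psi(z))>\varepsilon_0$ implies $f_a(z)>\varepsilon_0/3$, which forces $\Psi_a(z)=1$. The other case is symmetric.

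\emph{Construction.} We describe the even indices. Every variable introduced below is followed, at the next even index, by a \emph{partner} gate that computes $(1-s)^+$ from it. Two successive gates map $s\ge0$ to
\[
\big(1-(1-gs)^+\big)^+=\min\{1,gs\},
\]
so $2D$ gates map it to $\min\{1,g^Ds\}$.

Start with $N$ readers $\rho_1,\dots,\rho_N$. Next use gates to compute $z_a=\min\{1,g^D\rho_a\}$ for all $a$. Then compute $g^{-D}(z_a+f_a(z))^+$ with one gate for each $a$. This is possible if $g^D\ge3$, because a term with a positive coefficient can be rewritten using the partner $1-z_b$. Finally, use $2D$ more gates for each $a$ to obtain the output $\Psi_a(z)$.

Including anchors, $m=4N(4D+2)+1$. Choose the least $D$ with $g^D\ge12m+1$, so that $D=O(\log(N+1))$. Put $\gamma=1/(g^D-1)$. The sum of reader $a$ runs up to and including its output gate. Apart from anchors, it covers the reader's own partner, some number $m_a$ of complete pairs, and the output. Give this reader the constant term $-\gamma(m_a+1)$.

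\emph{Correctness.} Take a $\tau$-solution, with reader values $\rho_a$. Call the values obtained by evaluating the gates exactly from the $\rho_a$ \emph{ideal}, and let $z$ be the ideal vector. Ideal gate values lie in $[0,1]$, so each gate and its partner have ideal sum one. So do a reader and its partner, provided the reader is at most one.

The gates have depth at most $4D+3$. Each multiplies errors by at most $g$ and adds at most $\tau$. Actual and ideal values thus differ by at most $\tau'=(4D+3)g^{4D+3}\tau$. Choose $\tau$ with $2g^D\tau'\le\varepsilon_0/3$ and with $1/\tau$ polynomial in $m$.

We argue downwards from $a=N$. If $\rho_b\le1$ for all $b>a$, the equation of reader $a$ gives
\[
\Big|\rho_a-\gamma\big(\Psi_a(z)-\min\{1,\rho_a\}\big)^+\Big|\le\tau+\gamma m\tau'\le2\tau'.
\]
In particular $\rho_a\le1$. The function $\rho\mapsto\rho-\gamma(\Psi_a(z)-\rho)^+$ has slope at least one and vanishes at $g^{-D}\Psi_a(z)$. Hence $|\rho_a-g^{-D}\Psi_a(z)|\le2\tau'$, and so $|z_a-\Psi_a(z)|\le\varepsilon_0/3$.
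\end{proof}

\subsection{From circuits to contests}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
The contest has \emph{circuit players} $1,\dots,m$ and a \emph{crowd} of $p$ further players. Choose the parameters in the following order.
\begin{itemize}
\item $\eta$ is a sufficiently small constant multiple of $\tau/m^2$, and $\sigma=\eta^2$.
\item $\delta\le\sigma$ is sufficiently small, with $\log(1/\delta)$ polynomial and with $\delta$ and $\delta^\kappa$ rational.
\item $p$ is a sufficiently large constant multiple of $m^2\log(1/\delta)/\sigma$, rounded up. Then $1/p\le\sigma$, and $2p\le1/\delta$ if $\delta$ is small enough.
\item $\varepsilon=\delta^{2m+4}/(3p^2)$.
\end{itemize}
Write $x_i=\delta^iy_i$ for circuit players and $x_i=\delta^{m+2}y_i$ for the crowd.

\medskip\noindent\emph{Valuations.} The last rank is worth zero to everyone. Every step of a crowd player equals $4\kappa\delta^{(m+2)\kappa}/p$. Every circuit player has a \emph{floor step} at rank $p$,
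\[
d_i^p=\frac{\kappa\delta^{i\kappa}}{p!\,\delta^{(m+2-i)p}}.
\]
Gates and readers also have the steps
\[
d_i^k=(1+\eta c_ib_i)\,\alpha_{ik}\,\kappa\delta^{i\kappa}/N_i^k,\qquad k\le m-1,
\]
where the weights $\alpha_{ik}\ge0$ sum to one and are chosen as follows.
\begin{itemize}
\item For a gate, put $c_i=\kappa/2$ and $\alpha_{ii}=\beta$, where $\beta=(2-\kappa)/4>0$. Put $\alpha_{ik}=c_ia_{ik}$ for $k<i$. These sum to at most $c_ig=1-\beta$. Add the shortfall to $\alpha_{i1}$.
\item For a reader, put $c_i=(\kappa+1)/(1-\gamma(q_i-1))$. Put weight $\gamma c_i$ on $k=i+q_i-1$ and weight $1-\gamma c_i$ on $k=i$.
\end{itemize}
All other steps are zero. We have $1/2\le c_i\le4$, and all valuations are rationals of polynomial length.

Fix an $\varepsilon$-equilibrium $y$. Let $F_i(v)$ be the ratio of marginal expected prize to marginal cost for player $i$, when $y_i$ is replaced by $v>0$. It is a sum of nonnegative, nonincreasing contributions, one from each step. For $v\ge1/2$,
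\begin{equation}\label{eq:approx}
F_i(v+1/p)\ge1+1/p\ \Longrightarrow\ y_i>v,\qquad\quad F_i(v)\le1-1/p\ \Longrightarrow\ y_i<v+1/p .
\end{equation}
Otherwise, moving across the interval $[v,v+1/p]$ would gain at least $\delta^{2m+4}/(2p^2)>\varepsilon$.

\medskip\noindent\emph{Step 1: crowd players have $y_i=1+O(m/p)$.} A crowd player's expected prize is her common step times the expected number of rivals she beats. She beats $j$ with probability $x_i/(x_i+x_j)$, or $1/2$ if both efforts are zero. Since $x_j/(x_i+x_j)^2\le1/(4x_i)$, we have $F_i(v)\le(1+m/p)v^{-\kappa}$. By \eqref{eq:approx}, all crowd players have $y_i\le Y$, where $Y=1+O(m/p)$.

Let $i$ be a crowd player with the least $y_i$, and let $y_i<v\le1$. Moving to $v$ raises her probability of beating any other crowd player $j$ by
\[
\frac{(v-y_i)y_j}{(v+y_j)(y_i+y_j)}\ge\frac{v-y_i}{2(v+Y)}.
\]
This lower bound also holds if $y_i=y_j=0$. Her gain is therefore at least
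\[
\kappa\delta^{(m+2)\kappa}(v-y_i)\Big(\frac{2(1-1/p)}{v+Y}-1\Big).
\]
The last factor is at least $1/p$ for some $v=1-O(m/p)$. For that $v$, we must have $y_i\ge v-1/p$. This proves the claim. In particular, the crowd's total effective effort is at most $2p\delta^{m+2}\le\delta^{m+1}$.

\medskip\noindent\emph{Step 2: the floor.} Let $i$ be a circuit player. Whatever the other circuit players do, $S_i^p$ lies between the $(p-m)$-th and the $p$-th finishing times of the crowd. Let $v\in[1/2,2]$ and $\xi=v\delta^{i-m-2}$, so that $\xi\ge p^2$. By Step~1, for some $\nu=O(m/p)$,
\[
\prod_{j=1}^p\frac{j(1-\nu)}{j+\xi}\le Q_i^p\le\prod_{j=m+1}^p\frac{j(1+\nu)}\xi .
\]
Hence $\tilde Q(v)=Q_i^p/(p!\,\delta^{(m+2-i)p})$ lies between $v^{-p}/\Gamma$ and $\Gamma v^{-p}$, where $\Gamma=\delta^{-O(m^2)}$. The floor step contributes $-v^{1-\kappa}\tilde Q'(v)$ to $F_i(v)$. By the convexity of $\tilde Q$ and the choice of $p$,
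\[
-\tilde Q'(1-\sigma)\ge\frac{(1-\sigma)^{-p}/\Gamma-\Gamma}\sigma\ge2,\qquad-\tilde Q'(1+2\sigma)\le\frac{\Gamma(1+\sigma)^{-p}}\sigma\le\sigma .
\]
So the contribution is at least $2$ for $v\le1-\sigma$, and at most $\sigma$ for $v\ge1+2\sigma$. By \eqref{eq:approx}, every circuit player has $y_i\ge1-2\sigma$, and every anchor also has $y_i\le1+3\sigma$.

\medskip\noindent\emph{Step 3: a rough upper bound.} Let $i$ be a circuit player with the largest $y_i$. Suppose that $y_i\ge3$, and evaluate her returns at $v=y_i-1/p$. For $k<i$, Step~2 gives
\[
H_i^k\le x_i\,\E S_i^k\le x_i\sum_{j\le k}\frac1{x_j}\le(1+O(\sigma))\,vN_i^k.
\]
For $k=i+q-1\le m-1$, divide all effective efforts by $y_i$, which leaves $H_i^k$ unchanged. Then $x_j\le\delta^j$ for all $j\le m$, and $x_i\ge\delta^i/2$. Every list in \eqref{eq:lists} has at least $q$ entries with index $j>i$. Each of these gives a factor of at most $2\delta^{j-i}$, after summing over the crowd when $j=m+1$. All other factors are at most one. So $H_i^k\le KN_i^k$ with $K=m(m+1)^m2^m$.

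The weights on ranks $k<i$ total at most $1-\beta$. Thus \eqref{eq:approx} gives
\[
1-1/p<F_i(v)\le\sigma+(1+4\eta)\big((1-\beta)(1+O(\sigma))+K/v\big).
\]
Since $\beta$ is a positive constant and $\eta$ is small, $v=O(K)$. All circuit players therefore have $y_i\le B-1$, for some $B=O(K)$ that does not depend on $\delta$.

\medskip\noindent\emph{Step 4: approximate first-order conditions.} Lemma~\ref{lem:scales} now applies. For a gate or reader define
\[
G_i(y)=(1+\eta c_ib_i)\sum_k\alpha_{ik}\,y_i^{-\kappa}h_i^k(y).
\]
We may assume that $(mB)^{Cm}\delta\le\sigma/8$. For own efforts in $[1/2,B]$, the steps other than the floor step then contribute $G_i$ to $F_i$, up to an error of at most $\sigma$. Changing $y_i$ by $1/p$ changes $\log G_i$ by $O(m\sigma)$. Applying \eqref{eq:approx} at $v=y_i$ and at $v=y_i-1/p$, and using Step~2, we obtain
\begin{equation}\label{eq:comp}
G_i(y)\le1+O(m\sigma),\qquad\text{and}\qquad G_i(y)\ge1-O(m\sigma)\ \text{ if }y_i>1+3\sigma .
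\end{equation}

\medskip\noindent\emph{Step 5: linearization.} For circuit players put $s_i=\eta^{-1}\log y_i$. By Step~2, $s_i\ge-O(\eta)$ for all $i$, and $|s_i|=O(\eta)$ for anchors.

We first show that $\bar s=\max_is_i^+$ is $O(1)$. Let $y_i>1+3\sigma$. If $i$ is a gate, \eqref{eq:comp} and Step~2 give $\beta y_i^{-2}+1-\beta\ge1-O(\eta)$, so $s_i=O(1)$. If $i$ is a reader, one of its two monomials $y_i^{-\kappa}h_i^k$ is at least $1-O(\eta)$. So either $s_i=O(1)$, or
\[
s_i\le O(1)+\frac1{q_i}\sum_{l=i+1}^{i+q_i}s_l^+\le O(1)+\frac{\bar s}2,
\]
because at least half of these indices are anchors. Hence $\bar s=O(1)$.

Every monomial in $G_i$ now has logarithm $O(m\eta)$, so we may expand to first order. The coefficient of $-\eta s_i$ is
\begin{align*}
\beta(\kappa+1)+(1-\beta)(\kappa-1)&=c_i&&\text{for a gate},\\
\kappa+1+\gamma c_i(q_i-1)&=c_i&&\text{for a reader}.
\end{align*}
The remaining first-order terms add up to $\eta c_i\ell_i(s)$, apart from terms in the anchors $s_1$ and $s_{i+1}$, which are $O(\eta^2)$. Therefore
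\[
G_i(y)=1+\eta c_i\big(\ell_i(s)-s_i\big)+O(m^2\eta^2).
\]
By \eqref{eq:comp}, $s_i\ge\ell_i(s)-O(m^2\eta)$. Moreover, either $s_i\le O(\eta)$ or $s_i\le\ell_i(s)+O(m^2\eta)$. Together with $s_i\ge-O(\eta)$, this gives
\[
\big|s_i-\max\{0,\ell_i(s)\}\big|=O(m^2\eta).
\]
Replacing each $s_i$ by a nonnegative rational within $\eta$ of $s_i^+$ adds an error of $O(\eta)$. By the choice of $\eta$, the result is a $\tau$-solution.
\end{proof}

\end{document}
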